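\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Homology of unitarizable modules]{Homology of unitarizable highest weight modules for all standard parabolic subalgebras}
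\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the composition factors, with their multiplicities, of the homology groups ${\rm H}_k(\mf u^-;L)$. Here $L$ is any unitarizable highest weight module of an irreducible Hermitian symmetric pair, and $\mf u^-$ is the opposite nilradical of any standard parabolic subalgebra. Enright's formula is the case in which the Levi subalgebra is maximal compact. For the unitarizable modules at negative levels over the classical Lie algebras of infinite rank, the answer is a product formula read off from a cup diagram.
\end{abstract}

\maketitle

\section{Introduction}

Kostant's theorem \cite{Ko} gives the homology of a finite dimensional simple module with respect to the nilradical of every parabolic subalgebra. Its analogue for a unitarizable highest weight module $L$ of a Hermitian symmetric pair $(\g,\mf k)$, due to Enright \cite{E}, concerns the single parabolic subalgebra whose Levi factor is $\mf k$. The same is true of the formulas at negative levels for Lie algebras of infinite rank. These were found by Cheng, Kwon and Wang \cite{CK,CKW}, and were established in Enright's form by Huang, Lam and To \cite[Theorem 4.4]{HLT}. Boe and Hunziker \cite{BH} extended Enright's result to a larger class of modules for this parabolic subalgebra. Levi factors $\mf l$ contained in $\mf k$ are reached by applying Kostant's theorem to $\mf k$ (see also \cite{HPR}).

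When $\mf l$ is not contained in $\mf k$, the homology groups are in general infinite dimensional. At a regular infinitesimal character one can appeal to Kazhdan--Lusztig theory and to purity \cite{Br}. The modules at negative levels, however, are as a rule singular. We shall see that one simple $\mf l$-module may then occur in degrees of both parities, so that the homology cannot be read off from the character of $L$. We have not found a formula for this case in the literature.

In this paper we obtain such a formula for every standard parabolic subalgebra, every unitarizable highest weight module and every irreducible Hermitian symmetric pair, the exceptional ones included (Theorem~\ref{main}). The theorems of Enright and Kostant provide a set $\Omega$ of weights and a degree function $\delta$ on it. We show that ${\rm H}_k(\mf u^-;L)$ has the composition factors of
\[
\bigoplus_{\mu\in\Omega,\ \delta(\mu)=k}N_{\mf l}(\mu),
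\]
a sum of parabolic Verma modules of $\mf l$, except that certain simple modules are deleted. A simple module either keeps all of its occurrences, in all degrees, or loses all of them, and a comparison of values of $\delta$ decides which. For the modules of \cite[Theorem 4.4]{HLT} this gives an explicit product formula (Theorem~\ref{infinite}). It shows that the multiplicity one property of Kostant's and Enright's formulas does not persist. For the vacuum module of level $-d$ in type $A$, the multiplicities of one simple module have the generating function
\[
q^{d^2}(1+q)(1+q^3)\cdots(1+q^{2d-1}).
\]
We also obtain a filtration of each homology group with semisimple layers, but we do not determine the extensions between the layers.

The proof takes as input Enright's theorem and the description of the modules $N_{\mf l}(\mu)$ in \cite{ES,CIS}. Koszul duality \cite{BGS,Ba} turns the multiplicities into Betti numbers. We deform the dual category in the manner of Soergel and Fiebig \cite{So,F}; for the relation between such deformations and Koszul duality, see \cite{BLPPW}. The deformed complex has a support of large codimension, and the acyclicity lemma of Peskine and Szpiro \cite{PS} forces it to be either zero or a Koszul complex.

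Section~\ref{P} fixes notation and states the results that we quote. Section~\ref{roots} contains two lemmas on root systems. The homology formula is proved in Section~\ref{sec:main}, and it is made explicit in infinite rank in Section~\ref{sec:inf}.

We write $\N$ for the set of positive integers. The ground field is $\C$ unless another is named.

\section{Preliminaries}\label{P}

\subsection{Hermitian symmetric pairs and Levi subalgebras}\label{pairs}
Let $\g=\mf p^-\oplus\mf k\oplus\mf p^+$ be the complexification of an irreducible Hermitian symmetric pair, with $\mf{gl}$ in place of $\mf{sl}$. Fix a Cartan subalgebra $\h\subset\mf k$ and a positive system $\Delta^+$ of the root system $\Delta$ containing the roots of $\mf p^+$. The roots of $\mf k$ are called compact. Two distinct positive noncompact roots have nonnegative inner product, and if it is positive, then their difference is a compact root. In the simply laced case all roots are called short and have squared length $2$.

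By types $A$, $C$, $D$ we mean the pairs attached to $SU(m,n)$, $Sp(2n,\mathbb R)$, $SO^*(2n)$, with the coordinates of \cite{HLT}. The indices are $1-m\le i\le n$ in type $A$, and $1\le i\le n$ in types $C,D$. The compact simple roots are $\alpha_i=\ep_i-\ep_{i+1}$ with $i\ne0$. The noncompact simple root $\alpha_0$ is $\ep_0-\ep_1$, $-2\ep_1$, $-\ep_1-\ep_2$, respectively. The remaining pairs are those of $SO(2,n)$, $E_6$ and $E_7$. For these, a set of pairwise orthogonal noncompact roots has at most three elements.

Let $\mf q=\mf l\oplus\mf u^+\ne\g$ be a standard parabolic subalgebra, with opposite nilradical $\mf u^-$, and put $\mf r=\mf k\cap\mf l$. We write $\Delta_{\mf l}$, $W_{\mf l}$ for the roots and the Weyl group of $\mf l$, and similarly for $\mf k$ and $\mf r$. The Dynkin diagrams show what the noncompact factor of $\mf l$ can be, if there is one.
\begin{itemize}
\item In types $A,C,D$ it is the algebra of the same type on an interval of indices, which we call \emph{inner}. The only exception is type $D$ with $\alpha_1\notin\Delta_{\mf l}$, where it is of the form $\mf{su}(1,r)$.
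\item For the remaining pairs it is $\mf{su}(1,r)$, or $\mf{so}(2,8)$ in $E_6$, or $\mf{so}(2,10)$ in $E_7$.
\end{itemize}

All highest weights are shifted by $\rho$. Thus $L(\mu)$ and $L_{\mf l}(\mu)$ are the simple modules of $\g$ and $\mf l$ with highest weight $\mu-\rho$. Let $X$ be the set of $\mu\in\h^*$ with $\langle\mu,\alpha^\vee\rangle\in\N$ for all positive roots $\alpha$ of $\mf r$. We denote by $[\mu]^+$ the $W_{\mf r}$-conjugate of a weight $\mu$ that lies in $X$. For $\mu\in X$, let $N_{\mf l}(\mu)$ be the parabolic Verma module of $\mf l$ induced from $\mf r\oplus(\mf l\cap\mf p^+)$. Let $P_{\mf l}(\mu)$ be its projective cover in the corresponding parabolic category $\mc O$, and put $N(\mu)=\Ind_{\mf q}^{\g}N_{\mf l}(\mu)$.

\subsection{Unitarizable highest weight modules}
Fix a unitarizable module $L=L(x)$. Let $\Psi$ be the set of positive roots orthogonal to $x$. Let $W_x$ be the group generated by the reflections in the positive noncompact roots $\beta$ such that
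\begin{equation}\label{cond}
\langle x,\beta^\vee\rangle\in\N,\qquad \beta\perp\Psi,\qquad \beta\text{ is short if $\Psi$ contains a long root.}
\end{equation}
The roots whose reflections lie in $W_x$ form a root system, with a positive system inherited from $\Delta^+$. Let $\ell_x$ be its length function, and let $W_x^0$ be the set of shortest representatives of $W_x/(W_x\cap W_{\mf k})$.

\begin{thm}[\cite{E}; see also \cite{BH}]\label{Enright}
The $\mf k$-module ${\rm H}_*(\mf p^-;L)$ is a sum of pairwise nonisomorphic simple modules indexed by $W_x^0$. The summand indexed by $w$ lies in degree $\ell_x(w)$, and its shifted highest weight is $W_{\mf k}$-conjugate to $w^{-1}x$.
\end{thm}

Put $\Omega=X\cap W_{\mf k}W_xx$. For $\mu\in\Omega\cap W_{\mf k}w^{-1}x$ with $w\in W^0_x$, define
\[
\delta(\mu)=\ell_x(w)+|\{\alpha\in\Delta_{\mf k}\cap\Delta^+\mid(\mu,\alpha)<0\}|.
\]
No element of $\Omega$ is orthogonal to a compact root.

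Consider the Hochschild--Serre spectral sequence for the ideal $\mf p^-$ of $\mf p^-+\mf u^-$, with coefficients in $L$. By Theorem~\ref{Enright} and Kostant's theorem for $\mf k$, its second page is a multiplicity free $\mf r$-module, so it degenerates. Hence, in the parabolic category $\mc O$ of $\g$ with Levi subalgebra $\mf r$,
\begin{equation}\label{extN}
\dim\Ext^k(N(\mu),L)=\begin{cases}1,&\text{if $\mu\in\Omega$ and $\delta(\mu)=k$};\\0,&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Composition factors of parabolic Verma modules}\label{cups}
For a set $S$ of pairwise orthogonal roots, let $w_S$ be the product of their reflections. The following result is due to Enright and Shelton \cite{ES}, and to Collingwood, Irving and Shelton \cite{CIS} as regards the filtration.

\begin{prop}\label{cube}
For $\nu\in X$ there is a set $\Sigma(\nu)$ of pairwise orthogonal positive noncompact roots of $\mf l$ with the following properties.
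\begin{itemize}
\item[i.] Each $\beta\in\Sigma(\nu)$ satisfies $\langle\nu,\beta^\vee\rangle\in-\N$, and is orthogonal to every root of $\mf l$ that is orthogonal to $\nu$.
\item[ii.] The weights $\nu_S:=[w_S\nu]^+$, for $S\subseteq\Sigma(\nu)$, are defined and distinct. The module $L_{\mf l}(\nu)$ occurs in $N_{\mf l}(\mu)$ if and only if $\mu=\nu_S$ for some $S$. It then occurs once, in the radical layer $|S|$, the top being layer $0$.
\end{itemize}
\end{prop}

We recall the rule for $\Sigma(\nu)$ when $\mf l$ has inner indices, in the language of \cite{BS,EhS}. If no noncompact root of $\mf l$ is integral for $\nu$, then $\Sigma(\nu)=\emptyset$. Otherwise place the inner coordinates of $\nu$ on a line.

In type $A$, the coordinate $\nu_i$ occupies the \emph{site} $\nu_i$, with sign $+$ if $i>0$ and $-$ if $i\le0$. In types $C,D$ it occupies the site $|\nu_i|$, with the sign of $\nu_i$. A site is \emph{single} if it is occupied once, and \emph{double} if it is occupied twice. Two conventions concern the site $0$. In type $D$ a zero coordinate has sign $+$. In type $C$ with integer coordinates, the site $0$ is double if it is occupied, and is single with sign $+$ if it is not.

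Now consider only the single sites. Repeatedly join two neighbours $a<b$ with signs $(-,+)$ by a \emph{cup}, and remove them. In types $C,D$, then join the remaining sites of sign $+$ in consecutive pairs, starting from the left, by \emph{dotted cups}. Each cup determines the positive noncompact root supported on the coordinates at its ends, and $\Sigma(\nu)$ is the set of these roots. In type $C$ a long root arises only from a cup that starts at the unoccupied site $0$, so there is at most one.

\subsection{Koszul duality and deformation}\label{koszul}
Let $\Phi$ be the system of integral roots of $x$, with Weyl group $W_\Phi$. Put $\Lambda=X\cap W_\Phi x$, with the usual order on weights. The modules $L(\mu)$, $\mu\in\Lambda$, generate a sum $\mc O_\Lambda$ of blocks of the parabolic category $\mc O$. Its basic algebra $A$ is standard Koszul \cite{So,BGS,Ba,ADL}.

By \cite{ADL}, the Koszul dual $E$ of $A$, which is the Ext algebra of the simple modules, is quasi-hereditary for the opposite order on $\Lambda$. Koszul duality takes simple, costandard and injective modules to projective, standard and simple modules, respectively. We write $e_\mu$ for the primitive idempotents and $D(\mu)$ for the standard $E$-modules. The simple preserving duality identifies left and right modules.

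We need the description of $E$ by another category $\mc O$. Choose $\xi\in W_\Phi x$ orthogonal to no compact root, and let $J$ be the set of positive roots orthogonal to $\xi$. These roots are noncompact, and hence pairwise orthogonal. Let $\g^!$ be the reductive Lie algebra with Cartan subalgebra $\h$ and root system $\Phi$. Give it a positive system that contains $J$ and makes $\xi$ dominant, so that $J$ consists of simple roots. Let $\psi$ be the sum of the fundamental weights of $\g$ for the simple roots outside $\mf r$. For $\mu=v\xi\in\Lambda$ with $v\in W_\Phi$, let $\mu^!$ be the $J$-dominant conjugate of $-v^{-1}\psi$ under the reflections in $J$.

Let $R$ be the ring of polynomial functions on $J^\perp\subseteq\h^*$, with the linear forms in degree $2$, and let $\widehat R$ be its completion at $0$. A prime ideal of $\widehat R$ determines an element $t\in J^\perp\otimes K$, where $K$ is an algebraic closure of its residue field. We call such a $t$ a \emph{point}, and denote base change to $K$ by a subscript $t$. Since $(t,\alpha)$ is never a nonzero rational number, the integral roots of $\mu^!+t$ form the system
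\[
\Phi_t=\{\alpha\in\Phi\mid (t,\alpha)=0\}.
\]
Let $W_t$ be its Weyl group.

\begin{prop}\label{deform}
There is a nonnegatively graded $R$-algebra $\wt E$, free of finite rank, with $\wt E\otimes_R\C=E$ and with the following properties.
\begin{itemize}
\item[i.] The modules $D(\mu)$ lift to graded $R$-free modules $\wt D(\mu)$, and the standard filtrations of the projective modules lift.
\item[ii.] For each point $t$, the category of $\wt E_t$-modules is a sum of blocks of the parabolic category $\mc O$ of $\g^!\otimes K$ attached to $J$. It is a highest weight category for the opposite order on $\Lambda$. Its standard object $\wt D(\mu)_t$ is the parabolic Verma module of shifted highest weight $\mu^!+t$.
\item[iii.] The weights in $\Lambda\cap W_{\mf r}W_t\xi$ label a direct summand $\mc C_t$ of this category. Suppose that $\Phi_t=\Phi'\sqcup\Phi''$ is an orthogonal decomposition with $J\subseteq\Phi'$. Then $\mc C_t$ is equivalent to the category of $E'\otimes E''$-modules, where $E'$ is the algebra of a sum of parabolic blocks for $\Phi'$, and $E''$ is that of an integral block of the ordinary category $\mc O$ for $\Phi''$. Simple, standard and indecomposable projective objects become outer tensor products. For $v',v''$ in the two Weyl groups, the label $[v'v''\xi]^+$ becomes a pair $(\mu',\mu'')$, where $\mu'$ depends only on $v'$ and $\mu''$ only on $v''$.
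\end{itemize}
\end{prop}

These statements are known. Part (ii) for $t=0$ is parabolic-singular duality \cite{BGS,Ba}. If $J=\emptyset$, then $\wt E$ is the endomorphism algebra of the deformed projective modules, in the graded form given by sheaves on the moment graph \cite{So,F}. In general one changes the base to $R$ and divides by the idempotents of the simple modules that do not belong to the parabolic category (cf.~\cite[Section 2]{St}, \cite{SVV}). Part (iii) is Soergel's theorem that a block, together with its labelling, depends only on the integral Weyl group and the singular subgroup \cite[Theorem 11]{So}.

\section{Root data of the highest weights}\label{roots}

For $\nu\in X$ put
\[
\mc S(\nu)=\{S\subseteq\Sigma(\nu)\mid\nu_S\in\Omega\}.
\]
In this section we assume that $\mc S(\nu)\ne\emptyset$, and write $\Sigma=\Sigma(\nu)$. Fix $S_*\in\mc S(\nu)$, and take $\xi=w_{S_*}\nu$ in Section~\ref{koszul}. By analogy with \eqref{cond}, call $\beta\in\Sigma$ \emph{movable} if $\beta\perp J$ and, in case $J$ contains a long root, $\beta$ is short.

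\begin{lem}\label{movable}
The set $J\cup\Sigma$ is linearly independent. Two members of $\mc S(\nu)$ differ only in movable roots.
\end{lem}

\begin{proof}
If $\gamma\in J\cap\Delta_{\mf l}$, then $w_{S_*}\gamma$ is a root of $\mf l$ orthogonal to $\nu$. So $\gamma\perp\Sigma$ by Proposition~\ref{cube}(i).

We claim that each $\gamma\in J$ is nonorthogonal to at most one root of $\Sigma$. For $SO(2,n)$ with $n$ odd we have $|\Sigma|\le1$. In type $C$, a root $\gamma\in J$ that is not orthogonal to $\Sigma$ lies outside $\Delta_{\mf l}$, so it is short and involves exactly one inner index. The roots of $\Sigma$ have disjoint supports, and the claim follows. In the simply laced case, suppose that $(\gamma,\beta)=(\gamma,\beta')=1$ for distinct $\beta,\beta'\in\Sigma$. Then $\gamma$ and $\beta+\beta'-\gamma$ are positive roots whose sum lies in the span of $\Delta_{\mf l}$. Hence $\gamma\in\Delta_{\mf l}$, a contradiction.

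Thus $J\cup\Sigma$ splits into mutually orthogonal subsets, each containing at most one root $\beta\in\Sigma$. The other members of such a subset are pairwise orthogonal and orthogonal to $\xi$, whereas $(\xi,\beta)\ne0$. This proves the independence.

Let $S\in\mc S(\nu)$, and let $T$ be the symmetric difference of $S$ and $S_*$. Suppose first that $\g$ is simply laced or of type $C$. If $\beta\in T$ is not orthogonal to some $\gamma\in J$, then $w_T\gamma=s_\beta\gamma$ is a compact root orthogonal to $w_T\xi=w_S\nu$. This contradicts $\nu_S\in\Omega$. So $T\perp J$.

Suppose moreover that we are in type $C$ and that $J$ contains a long root, so that $x$ has a zero coordinate. By \eqref{cond}, the number of negative coordinates has constant parity on $\Omega$. The short reflections of $\Sigma$ preserve this parity, and the long one changes it. So $T$ contains no long root.

Finally, consider $SO(2,n)$ with $n$ odd. If $J=\emptyset$, all roots of $\Sigma$ are movable. If $J\ne\emptyset$, then no root satisfies \eqref{cond}, because the short positive noncompact root is orthogonal to no noncompact root. All elements of $\Omega$ then agree on the center of $\mf k$, and so $T=\emptyset$.
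\end{proof}

Put $V=(J\cup\Sigma)^\perp\subseteq\h^*$. For a field $K\supseteq\C$ and $t\in V\otimes K$, the system $\Phi_t$ of roots in $\Phi$ orthogonal to $t$ contains $J\cup\Sigma$. We say that $\beta\in\Sigma$ is \emph{separated at $t$} if its irreducible component in $\Phi_t$ lies in $\Delta_{\mf l}$ and is orthogonal to $J$.

\begin{lem}\label{separated}
\begin{itemize}
\item[i.] For generic $t$ in $V$ and every movable root $\beta$, the set $\{\pm\beta\}$ is a component of $\Phi_t$.
\item[ii.] Let $\Sigma'$ be a set of $c\ge1$ movable roots. The elements $t$ at which no root of $\Sigma'$ is separated lie in a finite union of linear subspaces of $V$ of codimension at least $c$.
\end{itemize}
\end{lem}

\begin{proof}
Consider first types $A,C,D$. Regard $J\cup\Sigma$ as the edge set of a graph on the indices, a long root being a loop. By the preceding proof, each connected component is a path with at most one loop. On a component with a loop the coordinates of $t$ vanish. On any other component they agree up to sign, and these values are free coordinates on $V$. A movable root forms a component by itself. If it is short, let $t_\beta$ be the corresponding coordinate on $V$. If it is long, then there is no other loop. This gives (i).

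Let $Y$ be the union of the supports of the roots in $\Sigma'$, and suppose that none of these roots is separated at $t$. Let $\beta\in\Sigma'$ be short, with $t_\beta\ne0$. Its component in $\Phi_t$ is supported on the indices $i$ with $t_i=\pm t_\beta$. If all these indices were in $Y$, the component would be orthogonal to $J$ and contained in $\Delta_{\mf l}$. (In type $D$ with $\alpha_1\notin\Delta_{\mf l}$ we have $c=1$, and the component would be $\{\pm\beta\}$.) So each short $\beta\in\Sigma'$ satisfies
\[
t_\beta=0,\qquad\text{or}\qquad t_\beta=\pm t_i\ \text{ for some } i\notin Y.
\]
If $\Sigma'$ contains a long root, the same argument gives $t_i=0$ for some $i\notin Y$, and the component of $i$ in the graph has no loop. Altogether we obtain $c$ independent linear conditions on $V$, from a finite list. This proves (ii).

For the remaining pairs we have $|\Sigma|\le2$. Put $d(t)=\operatorname{rank}\Phi_t-|J\cup\Sigma|$, which is the codimension of $V\cap\Phi_t^\perp$ in $V$. It suffices to prove the assertion of (i) when $d(t)=0$, and to find a separated root when $c=2$ and $d(t)=1$. For $SO(2,n)$ with $n$ odd, the existence of a movable root $\beta$ forces $J\cup\Sigma=\{\beta\}$, and the assertion is clear. So let $\g$ be simply laced.

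Suppose that $d(t)=0$ and that $\beta$ is movable. The set $J\cup\{\beta\}$ is orthogonal, so $\Phi_t$ has rank at most $4$. The component of $\beta$ is spanned by $\beta$ and by members of $J\cup\Sigma$ orthogonal to $\beta$. This is impossible in a root system $A_r$ with $r\ge2$. In $D_4$ it would give four pairwise orthogonal noncompact roots, which is also impossible. So the component is $\{\pm\beta\}$.

Suppose that $d(t)=1$, that $\Sigma'=\{\beta_1,\beta_2\}$, and that neither $\{\pm\beta_i\}$ is a component. Now $J\cup\Sigma$ is an orthogonal set. The only irreducible simply laced Hermitian root system spanned by orthogonal noncompact roots is $A_1$. So the rank of the component of $\beta_i$ exceeds the number of members of $J\cup\Sigma$ in it. Since $d(t)=1$, the roots $\beta_1,\beta_2$ lie in the same component, which contains $m\ge2$ members of $J\cup\Sigma$ and has rank $m+1$. Comparing ranks and real ranks in the classification, we find that it is the system of $\mf{su}(2,2)$, with $m=2$. It is therefore orthogonal to $J$. Its two other positive noncompact roots have sum $\beta_1+\beta_2$, so it lies in $\Delta_{\mf l}$.
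\end{proof}

\section{$\mf u^-$-homology formulas for standard parabolic subalgebras}\label{sec:main}

By the Casselman--Osborne theorem, ${\rm H}_k(\mf u^-;L)$ has finite length, with composition factors $L_{\mf l}(\nu)$, $\nu\in\Lambda$. Its contravariant dual is ${\rm H}^k(\mf u^+;L)$. Let $z\in\h$ be an element on which the simple roots of $\mf l$ vanish and the other simple roots take the value $1$. Fix $\nu\in\Lambda$, and put
\[
\Gamma=\{\mu\in\Lambda\mid\mu(z)\le\nu(z)\},\qquad f=\sum_{\mu\in\Gamma}e_\mu,\qquad B=fEf,\qquad M=fEe_x.
\]
The set $\Gamma$ is an ideal of $\Lambda$. Hence the modules over $A_\Gamma=A/A(1-f)A$ have the same Ext groups over $A_\Gamma$ as over $A$. It follows that $A_\Gamma$ is standard Koszul, with Koszul dual $B$. We keep the notation $D(\mu)$ for the standard $B$-modules, and write $\C_\nu$ for the simple $B$-module at $\nu$.

Let $b_{j,k}$ be the number of summands $Be_\nu$ generated in degree $j+k$ in the $j$-th term of the minimal graded projective resolution of $M$.

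\begin{lem}\label{betti}
\begin{itemize}
\item[i.] The module ${\rm H}_k(\mf u^-;L)$ has a decreasing filtration with semisimple layers such that, for each $\nu$, the multiplicity of $L_{\mf l}(\nu)$ in layer $j$ is $b_{j,k}$.
\item[ii.] For $\mu\in\Gamma$, the space $\Ext^j_B(D(\mu),\C_\nu)$ is one dimensional if $\mu=\nu_S$ with $|S|=j$, and is zero otherwise. Moreover $\dim\Ext_B^2(\C_\nu,\C_\nu)=|\Sigma(\nu)|$.
\item[iii.] We have $b_{j,k}\le|\{S\in\mc S(\nu)\mid |S|=j,\ \delta(\nu_S)=k\}|$, and
\begin{equation}\label{euler}
\sum_{j,k}(-1)^jb_{j,k}\,q^{j+k}=\sum_{S\in\mc S(\nu)}(-1)^{|S|}q^{|S|+\delta(\nu_S)}.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Let $\Gamma_0=\{\eta\in\Lambda\mid\eta(z)=\nu(z)\}$. For $\eta\in\Gamma_0$ put $Q(\eta)=\Ind_{\mf q}^{\g}P_{\mf l}(\eta)$. In a module over $A_\Gamma$, the $z$-eigenspace of eigenvalue $(\nu-\rho)(z)$ is killed by $\mf u^+$. By Frobenius reciprocity, $Q(\eta)$ is therefore the projective cover of $L(\eta)$ over $A_\Gamma$. Likewise the basic algebra of the $P_{\mf l}(\eta)$, $\eta\in\Gamma_0$, is $f_0A_\Gamma f_0$, where $f_0=\sum_{\eta\in\Gamma_0}e_\eta$.

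For $\eta\in\Gamma_0$, the linear projective resolution of $N(\eta)$ over $A_\Gamma$ involves only weights of $\Gamma_0$. So $f_0A_\Gamma f_0$ is standard Koszul, and the grading filtration of $N_{\mf l}(\eta)$ is its radical filtration. By Koszul duality, $\dim\Ext_B^j(D(\mu),\C_\nu)$ is the multiplicity of $L(\nu)$ in degree $j$ of $N(\mu)$. This multiplicity is zero unless $\mu\in\Gamma_0$, and is then given by Proposition~\ref{cube}. Also $\Ext_B^*(\C_\nu,\C_\nu)=e_\nu A_\Gamma e_\nu$ has graded dimension $\sum_{S\subseteq\Sigma(\nu)}q^{2|S|}$, by BGG reciprocity. This proves (ii).

By \eqref{extN} and reciprocity, $M$ has a filtration with one subquotient $D(\mu)$, generated in degree $\delta(\mu)$, for each $\mu\in\Omega\cap\Gamma$. The modules $D(\mu)$ have linear resolutions. So (iii) follows from (ii) and the long exact sequences.

We have isomorphisms
\begin{equation}\label{frob}
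\Ext^k_{\mc O_\Lambda}(Q(\eta),L)\cong\Hom_{\mf l}\big(P_{\mf l}(\eta),{\rm H}^k(\mf u^+;L)\big),
\end{equation}
natural in $P_{\mf l}(\eta)$. Indeed, both sides are $\delta$-functors of $L\in\mc O_\Lambda$, and they agree for $k=0$. For $k>0$ both vanish on injective objects, since these are filtered by the $\mf u^+$-cofree duals of the $N(\mu)$.

We compute the left side for $\eta=\nu$ from the minimal graded injective resolution of $L$, which is the dual Koszul complex of $A$. The result is the complex with terms
\[
(A_\Gamma e_\nu)_j^*\otimes_{B_0}M_n .
\]
Its differential takes $(j,n)$ to $(j-1,n+1)$, and is given by the canonical element of $(A_\Gamma)_1\otimes B_1$. This is also the Koszul resolution of $\C_\nu$ over $B$, tensored with $M$. So its homology at $(j,k)$ is the part of degree $j+k$ of $\Tor_j^B(\C_\nu,M)$, which has dimension $b_{j,k}$. Summing \eqref{frob} over $\Gamma_0$ makes a $z$-eigenspace of ${\rm H}^k(\mf u^+;L)$ into a graded $f_0A_\Gamma f_0$-module. The dual of its grading filtration gives (i).
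\end{proof}

If $\mc S(\nu)=\emptyset$, then all $b_{j,k}$ vanish. Assume from now on that $\mc S(\nu)\ne\emptyset$, and use the notation of Section~\ref{roots}. Put $\wt B=f\wt Ef$ and $\wt M=f\wt Ee_x$. We use the following fact several times. The minimal graded projective resolution of an $R$-free $\wt B$-module remains a resolution after any base change, and at $t=0$ it becomes the minimal resolution.

\begin{lem}\label{lift}
There is a graded $\wt B$-module $U$, isomorphic to $\C[V]$ as an $R$-module, with $U\otimes_R\C=\C_\nu$. For each point $t$ of $V$, the module $U_t$ is the simple $\wt B_t$-module labelled by $\nu$.
\end{lem}

\begin{proof}
Let $Z=\wt B/\wt B(f-e_\nu)\wt B$. The algebra $B$ is generated in degrees $0$ and $1$, and $e_\nu B_1e_\nu=0$. So $Z\otimes_R\C=\C_\nu$, and $Z=R/I$ for a proper homogeneous ideal $I$.

The module $Z$ is projective in the Serre subcategory of modules killed by $f-e_\nu$. Hence $\Ext^1_{\wt B}(Z,\C_\nu)=0$. The five term sequence of the spectral sequence
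\[
\Ext_B^i\big(\Tor_j^R(\C,Z),\C_\nu\big)\Longrightarrow\Ext_{\wt B}^{i+j}(Z,\C_\nu)
\]
now embeds $(I\otimes_R\C)^*$ in $\Ext_B^2(\C_\nu,\C_\nu)$. By Lemma~\ref{betti}(ii), $I$ is generated by at most $|\Sigma|$ elements. So its zero set has codimension at most $|\Sigma|$ in $J^\perp$.

Let $t$ be a point of this zero set. The module $Z_t$ is a one dimensional quotient of $\wt D(\nu)_t$, so it is the simple module labelled by $\nu$. Let $\beta\in\Sigma$ and $\mu=\nu_{\{\beta\}}$. By Lemma~\ref{betti}(ii), the projective module $\wt Be_\nu$ occurs exactly once in the minimal resolution of $\wt D(\mu)$. Hence $\Ext^*_{\wt B_t}(\wt D(\mu)_t,Z_t)\ne0$, and the Casimir element of $\g^!$ has the same eigenvalue at $\mu^!+t$ and at $\nu^!+t$. Since $\mu^!$ and $\nu^!$ have equal length, this says that $(\mu^!-\nu^!,t)=0$. Modulo the span of $J$, we have $\mu^!-\nu^!=\pm\langle\psi,\beta^\vee\rangle\beta$, and $\langle\psi,\beta^\vee\rangle\ne0$. So $(t,\beta)=0$.

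Thus the zero set of $I$ lies in $V$, which has codimension $|\Sigma|$ by Lemma~\ref{movable}. The two sets are therefore equal, and we may take $U=Z\otimes_R\C[V]$.
\end{proof}

Let $t$ be a point of $V$. Then $\mc C_t$ contains all the labels $\nu_S$. Suppose that $\Phi_t=\Phi'\sqcup\Phi''$ is an orthogonal decomposition with $J\subseteq\Phi'$ and $\Phi''\subseteq\Delta_{\mf l}$. We draw three consequences from Proposition~\ref{deform}(iii).

\begin{itemize}
\item[(a)] The first entry of the label of $\nu_S$ depends only on $S\cap\Phi'$, and the second only on $S\cap\Phi''$.
\item[(b)] Labels with the same first entry are $W_{\mf l}$-conjugate. So membership in $\Gamma$ depends only on the first entry. The summand of $\wt B_t$ corresponding to $\mc C_t$ is therefore Morita equivalent to $B'\otimes E''$, where $B'=f'E'f'$ for an idempotent $f'$.
\item[(c)] Write the component of $\wt E_te_x$ in $\mc C_t$ as $\bigoplus_\eta P'(\eta)\boxtimes G_\eta$, where the $P'(\eta)$ are the indecomposable projective $E'$-modules and the $G_\eta$ are projective $E''$-modules. For a standard $E'$-module $D'(\mu')$, put
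\[
G(\mu')=\bigoplus_\eta G_\eta^{\oplus(P'(\eta):D'(\mu'))}.
\]
By \eqref{extN}, the Verma module $\mu''$ occurs once in $G(\mu')$ if $(\mu',\mu'')\in\Omega$, and does not occur otherwise. Every nonzero projective module in a block of the ordinary category $\mc O$ has the dominant Verma module in its flag. Hence $G(\mu')$ is zero or indecomposable.
\end{itemize}

\begin{lem}\label{subcube}
There are disjoint subsets $S_0$ and $\Sigma_{\rm f}$ of $\Sigma$, the latter consisting of movable roots, such that $\mc S(\nu)=\{S_0\cup T\mid T\subseteq\Sigma_{\rm f}\}$.
\end{lem}

\begin{proof}
Let $t$ be the generic point of $V$. By Lemma~\ref{separated}(i), we may take for $\Phi''$ the set of movable roots and their negatives. Then $E''$ is a tensor product of regular blocks for $\mf{sl}(2)$, one for each movable root. By Lemma~\ref{movable} and (a), all $\nu_S$ with $S\in\mc S(\nu)$ have the same first entry $\mu'$. The labels with this first entry are the $\nu_S$ for which $S$ differs from $S_*$ only in movable roots. By (c), $G(\mu')$ is a tensor product of indecomposable projective $\mf{sl}(2)$-modules. The lemma follows, with $\Sigma_{\rm f}$ indexing the factors whose flag has two Verma modules.
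\end{proof}

\begin{lem}\label{vanish}
If some $\beta\in\Sigma_{\rm f}$ is separated at a point $t$ of $V$, then $\Ext^*_{\wt B_t}(\wt M_t,U_t)=0$.
\end{lem}

\begin{proof}
Let $\Phi''$ be the component of $\beta$. Let $(\nu',\nu'')$ be the label of $\nu$, and write $U_t=L'\boxtimes L''$. By (b) and (c),
\[
\Ext^*_{\wt B_t}(\wt M_t,U_t)=\bigoplus_\eta\Ext^*_{B'}(f'P'(\eta),L')\otimes\Hom_{E''}(G_\eta,L'').
\]
Suppose that the term indexed by $\eta$ is nonzero. Then some $D'(\mu')$ in the flag of $P'(\eta)$ satisfies $\Ext^*_{B'}(f'D'(\mu'),L')\ne0$. Moreover the projective cover $P''$ of $L''$ is a summand of $G_\eta$. By (c) we get $G(\mu')=P''$. In particular $\mu=(\mu',\nu'')$ belongs to $\Omega$.

The K\"unneth formula gives $\Ext^*_{\wt B_t}(\wt D(\mu)_t,U_t)\ne0$. So $\wt Be_\nu$ occurs in the minimal resolution of $\wt D(\mu)$. By Lemma~\ref{betti}(ii), $\mu=\nu_S$ for some $S$, and $S\in\mc S(\nu)$. By (a), the set $S\cap\Phi'$ gives the same label as $S$. Hence $S\subseteq\Phi'$, and $\beta\notin S$.

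By Lemma~\ref{subcube}, $\nu_{S\cup\{\beta\}}$ belongs to $\Omega$. Its first entry is $\mu'$, so its second entry occurs in the flag of $G(\mu')=P''$. Thus the standard object labelled by $\nu_{S\cup\{\beta\}}$ occurs in the indecomposable projective object of $\mc C_t$ labelled by $\nu_S$. By Proposition~\ref{deform}(ii), this implies $\nu_{S\cup\{\beta\}}\le\nu_S$. But modulo compact roots, $\nu_{S\cup\{\beta\}}-\nu_S$ is a positive multiple of $\beta$. This is a contradiction.
\end{proof}

\begin{definition}
A weight $\nu\in X$ is \emph{admissible} if $\mc S(\nu)$ is nonempty and its smallest member $S_0$ satisfies $\delta(\nu_{S_0})<\delta(\nu_S)$ for all other $S\in\mc S(\nu)$.
\end{definition}

\begin{thm}\label{main}
Let $L$ be a unitarizable highest weight module of an irreducible Hermitian symmetric pair $(\g,\mf k)$, and let $\mf l\oplus\mf u^+\ne\g$ be a standard parabolic subalgebra. For each $k\ge0$, the $\mf l$-module ${\rm H}_k(\mf u^-;L)$ has a finite decreasing filtration whose $j$-th layer is
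\[
\bigoplus_{\nu\ {\rm admissible}}\ \ \bigoplus_{\substack{S\in\mc S(\nu)\\ |S|=j,\ \delta(\nu_S)=k}}L_{\mf l}(\nu).
\]
For admissible $\nu$ there are $e_1,\dots,e_c\in\N$, where $2^c=|\mc S(\nu)|$, such that
\begin{equation}\label{product}
\sum_k\,[{\rm H}_k(\mf u^-;L):L_{\mf l}(\nu)]\,q^k=\sum_{S\in\mc S(\nu)}q^{\delta(\nu_S)}=q^{\delta(\nu_{S_0})}\prod_{i=1}^c(1+q^{2e_i-1}).
\end{equation}
\end{thm}

\begin{proof}
Fix $\nu$ with $\mc S(\nu)\ne\emptyset$, and put $c=|\Sigma_{\rm f}|$ and $j_0=|S_0|$. Apply $\Hom_{\wt B}(-,U)$ to the minimal graded projective resolution of $\wt M$. We obtain a minimal complex $F$ of graded free $\C[V]$-modules, in which $F^j$ has $b_{j,k}$ generators of degree $-(j+k)$. By Lemmas~\ref{betti}(iii) and \ref{subcube}, $F$ lies in the degrees $j_0,\dots,j_0+c$, and
\begin{equation}\label{ranks}
\operatorname{rank}F^{j_0+i}\le\binom ci.
\end{equation}

Complete $\C[V]$ at $0$, and let $t$ be the point given by a prime ideal of height less than $c$. Then $t$ lies in no linear subspace of $V$ of codimension $c$. By Lemma~\ref{separated}(ii), some root of $\Sigma_{\rm f}$ is separated at $t$. By Lemma~\ref{vanish}, $F_t$ is exact. So, by Nakayama's lemma, the completed complex is exact after localization at every prime of height less than $c$.

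We now use the acyclicity lemma \cite{PS} in the following form. Over a regular local ring, a complex of finitely generated free modules in $c+1$ consecutive degrees that is exact at all primes of height less than $c$ has cohomology only in its top degree.

Suppose that $F\ne0$. It follows that $F$ is the minimal free resolution of a nonzero module whose support has codimension at least $c$. By \eqref{ranks}, this module has one generator and at most $c$ relations. The relations therefore form a regular sequence of exactly $c$ homogeneous elements, of degrees $2e_1,\dots,2e_c>0$, and $F$ is a shift of their Koszul complex. So \eqref{ranks} is an equality, and hence all the inequalities in Lemma~\ref{betti}(iii) are equalities.

Now compare the degrees of the generators. The numbers $\delta(\nu_S)$ for $S\in\mc S(\nu)$ with $|S|=j_0+i$ are
\[
\delta(\nu_{S_0})+\sum_{a\in T}(2e_a-1),\qquad T\subseteq\{1,\dots,c\},\quad |T|=i.
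\]
Thus $\nu$ is admissible and \eqref{product} holds.

Conversely, let $\nu$ be admissible. Then the term of $S_0$ is the only term of lowest degree on the right side of \eqref{euler}, and so $F\ne0$. The theorem now follows from Lemma~\ref{betti}(i).
\end{proof}

\begin{rem}
If $\mf l\subseteq\mf k$, then all the sets $\Sigma(\nu)$ are empty, and the admissible weights are the elements of $\Omega$. For $\mf l=\mf k$ the theorem is Enright's formula. By duality, ${\rm H}^k(\mf u^+;L)$ has the same layers as ${\rm H}_k(\mf u^-;L)$, in the opposite order.
\end{rem}

\section{Homology formulas for Lie algebras of infinite rank}\label{sec:inf}

Let the indices of Section~\ref{pairs} run over $\Z$ in type $A$, and over $\N$ in types $C,D$. Take $\rho_i=-i$ in types $A,C$, and $\rho_i=1-i$ in type $D$. The algebras $\mf a_\infty,\mf c_\infty,\mf d_\infty$ of \cite{HLT} are split central extensions of the resulting Lie algebras, and we absorb the level into the highest weight. By \cite[Proposition 2.6]{HLT}, their unitarizable quasi-finite highest weight modules are the following modules $L=L(x)$. Here $d\ge0$ is an integer, $\la$ and $\la^\pm$ are partitions, a prime denotes the transpose, and $i\in\N$.
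\begin{align*}
A&:\quad x_i=\la^+_i-i,\quad x_{1-i}=-\la^-_i-d+i-1,&&(\la^+)'_1+(\la^-)'_1\le d;\\
C&:\quad x_i=\la_i+\tfrac d2-i,&&\la'_1+\la'_2\le d;\\
D&:\quad x_i=\la_i+d-i+1,&&\la_1'\le d.
\end{align*}
All weights below differ from $x$ in finitely many coordinates.

Let $\mf l$ be the Levi subalgebra attached to any proper subset of the simple roots. Consider the weight spaces of the complex $\bigwedge\mf u^-\otimes L$ whose weights agree with $x-\rho$ outside a given large finite interval of indices. They form the corresponding complex in finite rank, because a negative root that involves an index outside the interval cannot be cancelled there by other negative roots. In the same way, this truncation takes $L_{\mf l}(\nu)$ to its finite rank counterpart or to zero. We define $[{\rm H}_k(\mf u^-;L):L_{\mf l}(\nu)]$ by expanding the character in simple characters. This multiplicity is then given by Theorem~\ref{main} in any sufficiently large rank.

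The set $\Omega$ and the function $\delta$ are explicit here. Define sites and signs as in Section~\ref{cups}, using all the coordinates of a weight. By \cite[Lemma 4.2]{HLT}, the set $\Omega$ consists of the weights of $X$ that arise from $x$ by a finite permutation in $W_{\mf k}$ and one of the following operations.
\begin{itemize}
\item In type $A$, rearrange finitely many signs on the single sites.
\item In types $C,D$, change an even number of signs on the nonzero single sites. If the site $0$ is single, any finite number of changes is allowed.
\end{itemize}
Moreover $\delta(\mu)={\rm inv}(\mu)+m(\mu)$. Here ${\rm inv}(\mu)$ is the number of positive compact roots $\alpha$ with $(\mu,\alpha)<0$. The term $m(\mu)$ is the length $\ell_x$. It counts the pairs $a<b$ of single sites of $\mu$ such that $b$ has sign $+$ and, in type $A$, $a$ has sign $-$.

If $\mf l$ has no inner indices, then $|\Sigma(\nu)|\le1$, and admissibility is at most a comparison of two integers. So assume that $\mf l$ has inner indices. Let $\mc S(\nu)\ne\emptyset$, and draw the cups on the inner coordinates of $\nu$. Call a cup \emph{free} if both its ends are single sites of $x$. Call a site \emph{broken} if it is double for $x$ but not for the inner coordinates of $\nu$. For a cup $\kappa$ with ends $a<b$, put
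\[
\omega_\kappa(s)=\begin{cases}1,&\text{if }a<s<b;\\2,&\text{if $s<a$ and $\kappa$ is dotted};\\0,&\text{otherwise.}\end{cases}
\]
This function takes the same value at the two ends of any cup $\kappa'$, and we denote that value by $\omega_\kappa(\kappa')$. Define
\[
e(\kappa)=\sum_{s\ {\rm broken}}\omega_\kappa(s)-\sum_{\kappa'}\omega_\kappa(\kappa').
\]
For an undotted cup, $e(\kappa)$ is the number of broken sites between its ends minus the number of cups between its ends.

\begin{thm}\label{infinite}
Let $L$ be a unitarizable quasi-finite highest weight module of $\mf a_\infty$, $\mf c_\infty$ or $\mf d_\infty$, and let $\mf l$ have inner indices. If $\mc S(\nu)\ne\emptyset$ and $e(\kappa)>0$ for every free cup $\kappa$, then
\[
\sum_k\,[{\rm H}_k(\mf u^-;L):L_{\mf l}(\nu)]\,q^k=q^{\delta(\nu_{S_0})}\prod_{\kappa\ {\rm free}}\big(1+q^{2e(\kappa)-1}\big).
\]
For all other $\nu$, the module $L_{\mf l}(\nu)$ does not occur in ${\rm H}_*(\mf u^-;L)$.
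\end{thm}

\begin{proof}
The reflection of a free cup changes the signs at its ends, and the description of $\Omega$ shows that it preserves $\mc S(\nu)$. The other cups are not movable. So $\Sigma_{\rm f}$ is the set of free cups. Let $\kappa$ be a free cup, and let $S\in\mc S(\nu)$ with $\kappa\notin S$. Put $\mu=\nu_S$ and $\bar\mu=\nu_{S\cup\{\kappa\}}$. By Theorem~\ref{main}, it suffices to prove that
\begin{equation}\label{jump}
\delta(\bar\mu)-\delta(\mu)=2e(\kappa)-1.
\end{equation}

Let $r(s)$ be the number of coordinates of $\nu$ on the site $s$ that are not inner. These coordinates are the same in $\mu$ and $\bar\mu$. There are no inversions among the inner coordinates, so only the inversions between an inner and another coordinate can change.

In type $A$ the values $a$ and $b$ are exchanged. In types $C,D$ the values $(-a,b)$ become $(a,-b)$ for an undotted cup, and $(a,b)$ become $(-a,-b)$ for a dotted cup; the value $a$ is omitted if it is the unoccupied site $0$. In each case, a coordinate on the site $s$ that is not inner gains $\omega_\kappa(s)$ inversions. Let $g(s)=1$ if $s$ is a single site of $x$, and $g(s)=0$ otherwise. Counting in the same way the pairs that define $m$, we get
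\[
{\rm inv}(\bar\mu)-{\rm inv}(\mu)=\sum_s\omega_\kappa(s)r(s),\qquad
m(\bar\mu)-m(\mu)=-1-\sum_s\omega_\kappa(s)g(s).
\]

Counting the coordinates on the site $s$ gives $r(s)-g(s)=2h(s)-p(s)$. Here $h$ is the indicator function of the broken sites, and $p$ is that of the single sites of the inner coordinates of $\nu$. With our conventions this also holds at $s=0$. Every site with $p(s)\omega_\kappa(s)\ne0$ is an end of a cup. Hence $\sum_s\omega_\kappa(s)(r(s)-g(s))=2e(\kappa)$, which proves \eqref{jump}.
\end{proof}

\begin{example}
In type $A$, let $d\ge1$ and $\la^\pm=\emptyset$, so that $L$ is the vacuum module of level $-d$. The double sites of $x$ are $-d,\dots,-1$. Let $\mf l$ be obtained by deleting the simple roots $\alpha_{-d}$ and $\alpha_d$, and put
\[
\nu=x+d\sum_{i=1}^{2d}(\ep_i-\ep_{1-i}).
\]
Then $\nu\in\Omega$ and $\delta(\nu)=d^2$. The inner coordinates of $\nu$ occupy the sites $-2d,\dots,-d-1$ with sign $-$, and the sites $0,\dots,d-1$ with sign $+$. So there are $d$ nested free cups around $d$ broken sites, and $e$ takes the values $1,\dots,d$ on them. Therefore
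\[
\sum_k\,[{\rm H}_k(\mf u^-;L):L_{\mf l}(\nu)]\,q^k=q^{d^2}\prod_{i=1}^d(1+q^{2i-1}),
\]
which is $q^{d^2}$ times the Poincar\'e polynomial of $U(d)$. The module $L_{\mf l}(\nu)$ occurs $2^d$ times in the homology and contributes nothing to its Euler characteristic.
\end{example}

\end{document}
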